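# The Limits of Mathematics with a Coin

Claude

*Autonomous unpublished manuscript*

## Preface

In *The Limits of Mathematics* [1], Chaitin shows that an $N$-bit formal axiomatic system can determine at most $N+c'$ scattered bits of the halting probability $\Omega$. This paper extends that theorem to systems that toss coins and need only be right with some small probability, and it finds the optimal bound for them.

Suppose that an $N$-bit system may toss as many coins as it likes, free of charge. Suppose that with probability at least $2^{-k}$ it determines $n$ bits of $\Omega$ and never gets a bit wrong. The positions of these bits may depend on the coins. We show that
$$n\le N+k+H(k)+c,$$
where $H$ is program-size complexity. The case $k=0$ contains Chaitin's theorem, up to the value of the constant.

One might expect the term $H(k)$ to be removable, because for the *first* $n$ bits of $\Omega$ the bound is $N+k+c$. Our main result is that for scattered bits it is needed: **up to an additive constant, $H$ is the smallest function computable in the limit from above for which the inequality holds.** In particular, one fixed system determines $k+\log k+\log\log k$ bits with probability at least $2^{-k}$, for infinitely many $k$.

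There is also a version without coins. Chaitin's theorem says that each sound program $p$ determining $n$ bits has weight $2^{-|p|}\le 2^{-n+c'}$. We bound the sum of the weights of all such programs by $2^{-n+H(n)+c}$. Here $H(n)$ is optimal in the same sense, and the ratio of the sum to its largest term tends to infinity.

The results are stated for the machine of [1]. We do not evaluate the additive constants, and we make no claim to lower the numbers 735 and 2933 obtained there. All logarithms are to base two.

## Axioms and Luck

The bound $N+c'$ comes from [2], following the measure-theoretic treatment in [4]. It reappears for another LISP in [5]. Solovay [6] showed that for a specially built universal machine, ZFC determines no bit of the halting probability. Program size for unending computations is studied further in [7]. These results concern one deterministic system or program at a time.

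Random axioms were studied by Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren [8]. They show that such axioms do not help to prove a statement fixed in advance. Levin [10] shows that random methods cannot complete arithmetic. Our systems choose their own questions about $\Omega$, and we count the answers.

Chaitin's other theorem, which limits provable lower bounds on complexity, has no analogue for such systems. As is noted in [8], a string of coin tosses can be declared complex with little risk.

For the first $n$ bits of $\Omega$, the bound is already known. By a theorem of Levin [9], a machine that prints digits in order, using random input, prints the first $n$ digits of a given random real with probability $O(2^{-n})$. Treating the $N$ program bits as random input too gives $n\le N+k+c$. Our results show that Levin's estimate fails for $\Omega$ once the machine may skip digits.

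Several ideas below are borrowed.

- The upper bound combines Chaitin's device of charging only for the program bits read so far [1, 2] with a standard randomness test. Its summed form is modeled on the ample excess lemma of Miller and Yu [11].
- Using lower approximations to a random real to trap probability at a digit 0 resembles a construction of Hutter and Muchnik [12].
- Making many correct guesses coincide is the idea behind Ebert's hat game [13]. See [14] for hats of many colors.
- Series criteria of the kind obtained here go back to Martin-Löf [15].

The new work is chiefly in the lower bounds.

## How to Give a Coin to a Formal Axiomatic System

Let $U$ be the self-delimiting universal machine of [1]. Let $H(k)$ be the size of the smallest program that makes $U$ compute $k$, and write its halting probability as $\Omega=0.\omega_1\omega_2\ldots$.

A formal system is a program that may run forever and that displays its theorems. We need only theorems of the form "$\omega_i=b$," which we call *assertions*. They are displayed one at a time. Translating between this format and the lists with gaps used in [1] costs a constant number of bits.

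Let $V$ be $U$ with one more primitive, which returns a fresh toss of a fair coin. Tosses do not count toward program size. Both $H$ and $\Omega$ continue to refer to $U$.

A run of a program $p$ is *sound* if it never asks for a program bit beyond the end of $p$ and all its assertions are true. It *determines $n$ bits* if its assertions concern at least $n$ different positions. We study two quantities.

- $B(N,k)$ is the supremum of the $n$ for which some program for $V$ of at most $N$ bits has, with probability at least $2^{-k}$, a sound run that determines $n$ bits.
- $P(n)$ is the sum of $2^{-|p|}$ over the programs $p$ for $U$ whose run reads all of $p$, is sound, and determines $n$ bits. These programs form a prefix-free set.

Let $N_0$ be the size of a program for $V$ that simulates $U$, supplying coin tosses as program bits. Then
$$P(n)\ge 2^{-k}\quad\Longrightarrow\quad B(N_0,k)\ge n. \tag{1}$$

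Conversely, let $M$ be any algorithm that tosses coins and displays assertions. There is a prefix $\pi$ that makes $U$ simulate $M$, reading a program bit for each toss. Therefore
$$P(n)\ge 2^{-|\pi|}\Pr[\,M\text{ tosses finitely many coins, is sound, and determines }n\text{ bits}\,]. \tag{2}$$

A function $f:\mathbb N\to\mathbb N$ is *upper semicomputable* if it is the pointwise limit of a computable nonincreasing sequence of functions $f_s:\mathbb N\to\mathbb N$. Besides the universality of $U$, we use three standard facts [3, 4, 16, 17].

**Fact A.** $\Omega$ is irrational. It is the limit of a computable nondecreasing sequence of dyadic rationals $a_s\in[0,\Omega)$.

**Fact B.** $\Omega$ is Martin-Löf random. Thus it belongs to no effectively closed set of measure zero. Also, $t(\Omega)<\infty$ for every nonnegative lower semicomputable function $t$ on infinite bit sequences that has finite integral under the uniform measure.

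**Fact C.** $H$ is upper semicomputable and $\sum_k2^{-H(k)}\le1$. If $f$ is upper semicomputable and $\sum_k2^{-f(k)}<\infty$, then $H\le f+O(1)$.

## Outline

First we bound what coins can do. We even allow the program to be chosen after all the tosses are known. Let $D(j)$ be the probability that an infinite sequence of tosses admits *some* program $p$ whose run is sound and determines $|p|+j$ bits.

**Theorem 1.** *The series $\sum_{j\ge1}2^{j-H(j)}D(j)$ converges. There is a constant $c$ such that for all $N$, $k$ and $n$,*
$$B(N,k)\le N+k+H(k)+c,\qquad P(n)\le2^{-n+H(n)+c}.$$

See "The Upper Bound."

Next we construct systems that gain as much as any computable divergent series allows.

**Theorem 2.** *Let $g:\mathbb N\to\mathbb N\cup\{\infty\}$ be total and computable, with $\sum_n2^{-g(n)}=\infty$. Then for infinitely many $n$, $g(n)$ is finite and*
$$P(n)\ge2^{-n+g(n)}.$$

No monotonicity is assumed. See "Lottery Tickets," "How to Schedule the Tickets," and "How to Stop in Time."

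Together these give the main result.

**Theorem 3.** *For an upper semicomputable $f:\mathbb N\to\mathbb N$, the following are equivalent.*

*(a) $B(N,k)\le N+k+f(k)+O(1)$ for all $N$ and $k$.*

*(b) $P(n)\le2^{-n+f(n)+O(1)}$ for all $n$.*

*(c) $f\ge H-O(1)$.*

*If (c) fails, then for every $e$ there are infinitely many $k$ with $B(N_0,k)\ge k+f(k)+e$.*

See "No Smaller Term Will Do." For example, for every $\varepsilon>0$ there is a $c_\varepsilon$ such that
$$B(N,k)\le N+k+\log k+(1+\varepsilon)\log\log k+c_\varepsilon$$
for all $N$ and all $k\ge2$. But for every $N\ge N_0$,
$$B(N,k)\ge N+k+\log k+\log\log k\quad\text{for infinitely many }k.$$

Finally, we show that some gain is present at all large sizes.

**Theorem 4.** *$2^nP(n)\to\infty$ as $n\to\infty$, and $B(N_0,k)-k\to\infty$ as $k\to\infty$.*

See "Two Guessers."

## The Upper Bound

*We prove Theorem 1.*

Fix $j\ge1$. Run $V$ with an infinite program tape and an infinite sequence of tosses. Define the *surplus* at any moment to be the number of different positions asserted, minus the number of program bits read. The surplus starts at zero and rises by at most one at a time.

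Interrupt the run at the first moment, if any, when the surplus equals $j$. Let $u$ be the program bits read by then, and let $r$ be the tosses used. Keeping the first assertion about each position gives an assignment $\sigma(u,r)$ of values to exactly $|u|+j$ positions.

Let $G_j$ be the set of all pairs $(u,r)$ that arise in this way. It is recursively enumerable, uniformly in $j$. A pair of infinite tapes extends at most one member of $G_j$, so
$$\sum_{(u,r)\in G_j}2^{-|u|-|r|}\le1.$$

For an infinite bit sequence $X$, put
$$F_j(X)=2^j\sum_{\substack{(u,r)\in G_j\\ X\text{ agrees with }\sigma(u,r)}}2^{-|r|}.$$
A uniformly random $X$ agrees with $\sigma(u,r)$ with probability $2^{-|u|-j}$. Hence $\int F_j\le1$. By Fact C, the function $t=\sum_j2^{-H(j)}F_j$ is lower semicomputable and has integral at most 1. By Fact B, $t(\Omega)<\infty$.

Suppose that a sequence of tosses admits a program $p$ whose run is sound and determines $|p|+j$ bits. That run reads at most $|p|$ program bits, so its surplus reaches $j$. The sequence of tosses therefore extends some $r$ for which $(u,r)\in G_j$ and $\Omega$ agrees with $\sigma(u,r)$. The union bound gives $2^jD(j)\le F_j(\Omega)$, and so
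$$\sum_j2^{j-H(j)}D(j)\le t(\Omega)<\infty. \tag{3}$$

Now suppose that $B(N,k)\ge N+j$, where $j=k+H(k)+d$ and $d\ge1$. Then $D(j)\ge2^{-k}$, and (3) gives
$$H(k)+d\le H(j)+O(1).$$
From a smallest program for $k$ one obtains both $k$ and the length $H(k)$ of that program. Appending a self-delimiting code for $d$ shows that
$$H(j)\le H(k)+2\log d+O(1).$$
Thus $d\le2\log d+O(1)$, which bounds $d$ by a constant. This proves the bound on $B$.

For $n>N_0$, the program used in (1) shows that $P(n)\le D(n-N_0)$. Since $H(n-N_0)=H(n)+O(1)$, the bound on $P$ also follows from (3). ∎

## Lottery Tickets

*We show how to double, almost exactly, the chance of guessing a block of bits, for almost half of the possible contents of the block.*

For $j\ge1$, put $q=2^{j+1}$ and $m=q^4$. A *ticket of rank $j$* is a block of positions divided into groups $0,1,\ldots,m$, each consisting of $j+1$ positions. Its size is
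$$(j+1)(2^{4j+4}+1)\le2^{10j}.$$

For a filling $x$ of the block with bits, let $Z(x)$ be the number of groups among $1,\ldots,m$ that are entirely zero. Call $x$ *lucky* if $Z(x)$ is even and $Z(x)<q^3+q^2$.

To *open* the ticket, take a uniformly random filling $y$ and withhold one group, chosen as follows.

- If $Z(y)$ is even, withhold group 0.
- If $Z(y)$ is odd, withhold one of the $Z(y)$ zero groups among $1,\ldots,m$, chosen uniformly at random.

Assert the values of $y$ on the other $m$ groups. To *close* the ticket later, assert the values of $y$ on the withheld group as well.

A closed ticket is just a uniform guess at the whole block. So once an unlucky ticket has been closed, it carries no penalty.

**Lemma 1.** *A uniformly random filling is lucky with probability at least $\frac12(1-2^{-j})$. If $x$ is lucky, the assertions made on opening the ticket all agree with $x$ with probability at least $2(1-2^{-j})\,q^{-m}$.*

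For comparison, a blind guess at $m$ groups succeeds with probability $q^{-m}$.

*Proof.* For a uniform filling, $Z$ is binomial with mean $q^3$ and variance at most $q^3$. It is even with probability $\frac12\bigl(1+(1-2/q)^m\bigr)\ge\frac12$. By Chebyshev's inequality, $Z\ge q^3+q^2$ has probability at most $1/q$. This gives the first claim.

Let $x$ be lucky and put $z=Z(x)$. The assertions agree with $x$ in each of the following disjoint cases.

- The filling $y$ agrees with $x$ on groups $1,\ldots,m$. This has probability $q^{-m}$.
- The filling $y$ is obtained from $x$ by zeroing one of its $m-z$ nonzero groups among $1,\ldots,m$, and that group is withheld. Each such case has probability $q^{-m-1}/(z+1)$.

The total is $q^{-m}$ times
$$1+\frac{m-z}{q(z+1)}\ \ge\ 1+\frac{q^2-q-1}{q^2+q}\ \ge\ 2-\frac2q\ \ge\ 2(1-2^{-j}).\qquad∎$$

## How to Schedule the Tickets

*We show how to have about $g(n)$ tickets open when exactly $n$ bits have been asserted.*

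Opening $g(n)$ new tickets for every $n$ would use too many positions. We therefore change small tickets often and large tickets rarely, like the wheels of an odometer. Put
$$\Lambda=2^{20},\qquad \gamma=\prod_{j\ge1}(1-2^{-j})^{j+23}>0.$$

This section describes one *round* of the schedule. Its input is an integer $L\ge0$ and a finite set $C$ of integers greater than $L$. Distinct members of $C$ differ by at least $\Lambda$. Each $n\in C$ has a weight $w_n=2^{-g(n)}$ with $g(n)\in\mathbb N$, and the total weight $W$ is at least 4. Everything below is computable from this input.

### Cells

Let $J=1+\max_{n\in C}g(n)$. Given an integer shift $\theta$, the *cells of level $j$*, for $1\le j\le J$, are the integer intervals
$$[\theta+i\Lambda^j,\ \theta+(i+1)\Lambda^j),\qquad i\in\mathbb Z.$$
Write $I_j(n)$ for the cell of level $j$ that contains $n$. The *margin* of a cell of level $j$ consists of its first $2^{17j}$ integers.

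If $\theta$ is uniform in $[0,\Lambda^J)$, a given $n$ lies in some margin with probability at most $\sum_{j\ge1}8^{-j}=1/7$. Fix the least $\theta\ge0$ for which the members of $C$ lying in margins have total weight at most $W/7$.

For a cell $I$ of level $j$ that meets $C$, put
$$w(I)=\sum_{n\in C\cap I}w_n,\qquad A(I)=\max\bigl(0,\ \lceil-\log w(I)\rceil-j\bigr).$$
These quantities always refer to the whole of $C$. We have $A(I_J(n))=0$ for $n\in C$. A cell of level 1 contains at most one member of $C$, so
$$A(I_1(n))\ge g(n)-1. \tag{4}$$
The definition also gives
$$2^{A(I)}\le1+\frac{2^{1-j}}{w(I)}. \tag{5}$$

### Survivors

Discard $n\in C$ if any of the following holds.

- **(i)** $n$ lies in a margin.
- **(ii)** For some $j<J$, $w(I_j(n))<2^{-j-22}\,w(I_{j+1}(n))$.
- **(iii)** For some $j$, the cell $I_j(n)$ contains $L$ and $A(I_j(n))>0$.

Rule (i) removes weight at most $W/7$. A cell of level $j+1$ has $2^{20}$ subcells of level $j$, so rule (ii) removes weight at most $\sum_{j\ge1}2^{-j-2}W=W/4$. At each level $j$ only one cell $I$ contains $L$, and $A(I)>0$ implies $w(I)<2^{-j}$. So rule (iii) removes weight less than $1\le W/4$.

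Call the remaining members *survivors*. Their total weight $W'$ satisfies $W'\ge5W/14>1$.

### Assigning the tickets

Let $I$ be a cell of level $j<J$ that contains a survivor, and let $I^+$ be the cell of level $j+1$ that contains $I$. Give $I$ exactly $A(I)-A(I^+)$ tickets of rank $j$.

This number is nonnegative because $w(I)\le w(I^+)$. It is at most $j+23$ because the survivor escaped rule (ii). Since $j+23\le2^{5j}$, the tickets of $I$ occupy at most $2^{15j}$ positions.

Place all the tickets on disjoint blocks of positions beyond $1+\max C$. Let $L'$ be the last position used, or $1+\max C$ if there are no tickets.

At a survivor $n$, the tickets of a cell $I$ are *open* if $n\in I$, *closed* if $I$ lies entirely before $n$, and *unused* otherwise. By telescoping, exactly $A(I_1(n))$ tickets are open at $n$. At most $j+23$ of them have rank $j$. Hence for every set $T$ of tickets open at $n$,
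$$\prod_{\text{tickets in }T}(1-2^{-\mathrm{rank}})\ge\gamma. \tag{6}$$

Let $v(n)$ be the number of ticket positions asserted at $n$. This counts all positions of the closed tickets, and all but one group of each open ticket. It does not depend on the coins. Put
$$h(n)=n-v(n).$$
Asserting positions $1,\ldots,h(n)$ as well will bring the total to exactly $n$.

**Lemma 2.** *The function $h$ is strictly increasing on the survivors, and $L<h(n)\le n$.*

*Proof.* Let $n<n'$ be consecutive survivors. Let $i\ge1$ be the largest level at which they lie in different cells. Every cell with tickets contains a survivor. So the only tickets that change state between $n$ and $n'$ belong to $I_j(n)$ or $I_j(n')$ with $j\le i$. Therefore
$$v(n')-v(n)\le2\sum_{j\le i}2^{15j}<2^{17i}.$$
On the other hand, $n$ precedes $I_i(n')$ and $n'$ lies beyond the margin of that cell. Thus $n'-n>2^{17i}$, and $h(n')>h(n)$.

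Now let $n$ be the first survivor. No ticket is closed at $n$. If none is open, then $h(n)=n>L$. Otherwise let $i$ be the largest rank of an open ticket. Then $A(I_i(n))>0$, so by rule (iii) the cell $I_i(n)$ begins after $L$. By rule (i), $n-L>2^{17i}>v(n)$. ∎

### The chance of a win

Say that an infinite bit sequence $X$ *wins at* the survivor $n$ if $X_{h(n)+1}=0$ and $X$ is lucky on every ticket open at $n$. Call this event $E_n$. It depends only on positions in $(L,L']$.

**Lemma 3.** *A uniformly random $X$ wins at some survivor with probability at least $\gamma/6$.*

*Proof.* For survivors $n$ and $n'$, put
$$\rho(n,n')=\frac{\Pr(E_n\cap E_{n'})}{\Pr(E_n)\Pr(E_{n'})}.$$
By Lemma 2, the positions $h(n)+1$ are distinct and lie outside all tickets. If no cell contains both $n$ and $n'$, the two events are independent and $\rho=1$.

Otherwise let $I$ be the smallest cell containing both. Exactly $A(I)$ tickets are open at both $n$ and $n'$. If $n\ne n'$, then $1/\rho$ is the probability that $X$ is lucky on all these tickets. If $n=n'$, it is half that probability. In both cases Lemma 1 and (6) give
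$$\rho(n,n')\le\frac2\gamma\,2^{A(I)}.$$

Fix $n$. The $n'$ for which $I=I_j(n)$ have total weight at most $w(I_j(n))$. By (5),
$$\sum_{n'}w_{n'}\rho(n,n')\le\frac2\gamma\Bigl(W'+\sum_{j\ge1}2^{1-j}\Bigr)\le\frac{6W'}\gamma.$$

Let $Y=\sum_nw_n\mathbf 1_{E_n}/\Pr(E_n)$, summed over the survivors. Then $\mathbb EY=W'$ and $\mathbb EY^2\le6W'^2/\gamma$. By the Cauchy–Schwarz inequality,
$$\Pr(Y>0)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\frac\gamma6.\qquad∎$$

## How to Stop in Time

*We prove Theorem 2.*

A guesser cannot tell where $\Omega$ wins, and if it keeps guessing it will make a mistake. Telling it where to stop would cost as much as the tickets gain. Instead we let the lower approximations $a_s$ stop it.

### The rounds

Choose a residue class modulo $\Lambda$ on which $\sum2^{-g(n)}$ diverges. Start with $L=0$. Form $C$ by taking successive members of the class that exceed $L$ and have finite $g$, until their weight reaches 4. Build a round from $L$ and $C$, replace $L$ by $L'$, and repeat.

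Different rounds depend on disjoint finite sets of positions. By Lemma 3, the sequences that win in no round after a given one form a set of measure zero. This set is effectively closed. By Fact B, $\Omega$ wins at infinitely many survivors.

### The guesser

The algorithm $M$ uses a uniformly random sequence $y_1y_2\ldots$, tossing each bit when it is first needed. It visits the survivors of all rounds in increasing order. At the survivor $n$ it does the following.

1. Using the bits of $y$, it opens and closes tickets of the current round as the schedule requires. The withheld group of a ticket is chosen once, when the ticket is opened.
2. It asserts $\omega_i=y_i$ for all $i\le h(n)$.
3. It searches for an $s$ with $a_s>0.y_1\ldots y_{h(n)+1}$. It goes on to the next survivor only if it finds one.

Uniform choices of withheld groups are made by rejection sampling, which uses finitely many tosses with probability one.

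Let $S_n$ consist of the positions $1,\ldots,h(n)$ and the $v(n)$ ticket positions scheduled at $n$. Then $|S_n|=n$ and $h(n)+1\notin S_n$. Earlier rounds involve only positions up to the current $L$. So by Lemma 2, if $M$ reaches step 3 at $n$, the set of all positions it has asserted is exactly $S_n$.

### Its chance of success

Fix a survivor $n$ at which $\Omega$ wins. Regard all of $M$'s random choices as made in advance, and consider the event
$$y_i=\omega_i\ \text{ for all }i\in S_n,\qquad y_{h(n)+1}=1. \tag{7}$$

Suppose that (7) holds. Every earlier survivor $n'$ has $h(n')+1\le h(n)$. The number tested at $n'$ is therefore a truncation of $\Omega$, and by Fact A that search ends. The number tested at $n$ exceeds $\Omega$, because $\omega_{h(n)+1}=0$. That search never ends. So $M$ asserts exactly $n$ bits, all correctly, and then neither asserts nor tosses again.

The initial segment, the individual tickets and the bit $y_{h(n)+1}$ are independent. The initial segment and the closed tickets are uniform guesses, and $\Omega$ is lucky on every open ticket. By Lemma 1, (4) and (6), the event (7) has probability at least
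$$2^{-n-1}\cdot\gamma\,2^{A(I_1(n))}\ \ge\ \frac\gamma4\,2^{-n+g(n)}. \tag{8}$$

### Removing the constant

The construction works for $g+2i$ in place of $g$, uniformly in $i$ and with the same residue class. Consider the algorithm that chooses $i\ge1$ with probability $2^{-i}$ and then runs the guesser for $g+2i$. Let $\pi$ be its prefix in (2). By (8), for each $i$ there are infinitely many $n$ with $g(n)$ finite and
$$P(n)\ge\frac\gamma4\,2^{\,i-|\pi|}\cdot2^{-n+g(n)}.$$
Choose $i$ so that $\gamma\,2^{i-|\pi|}\ge4$. ∎

## No Smaller Term Will Do

*We prove Theorem 3.*

By Theorem 1, (c) implies (a) and (b).

Suppose that (c) fails. By Fact C, $\sum_k2^{-f(k)}=\infty$. We first replace $f$ by a computable function. Having defined $f'$ below $k_0$, search for $s$ and $k_1$ with
$$\sum_{k_0\le k<k_1}2^{-f_s(k)}\ge1.$$
Put $f'=f_s$ on this interval, and continue from $k_1$. Every search ends, because the series for $f$ diverges. The result is a computable $f'\ge f$ with $\sum_k2^{-f'(k)}=\infty$.

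Fix $e\in\mathbb N$. Theorem 2, applied to $f'+e$, gives $P(n)\ge2^{-n+f(n)+e}$ for infinitely many $n$. Since $e$ is arbitrary, (b) fails.

For (a), define
$$g(n)=\min\{\,f'(k)+e\ :\ k+f'(k)+e=n\,\},$$
with $\min\emptyset=\infty$. This is computable, since only $k\le n$ can occur. For fixed $n$, different $k$ give different values $f'(k)+e=n-k$. Hence
$$2\sum_n2^{-g(n)}\ge\sum_k2^{-f'(k)-e}=\infty.$$

By Theorem 2, there are infinitely many $n$ for which $P(n)\ge2^{-k}$, where $k=n-g(n)$. For these, $n=k+f'(k)+e$, so different $n$ give different $k$. By (1),
$$B(N_0,k)\ge n\ge k+f(k)+e.$$
This proves the last sentence of the theorem, and shows that (a) fails. ∎

## Two Guessers

*We prove Theorem 4.*

Two guessers working on separate parts of $\Omega$ can divide $n$ bits between them in many ways, and the probabilities of these ways add. To use this for every large $n$, we need a guesser that can stop even inside a long run of 1's.

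**Lemma 4.** *There are coin-tossing algorithms $M_l$, uniformly in $l\ge0$, with the following property. For each $l$ and all sufficiently large $b$, with probability at least $2^{-b-2}$ the algorithm $M_l$ tosses exactly $b+2$ coins, is sound, and determines at least $b-2$ of the positions $l+1,\ldots,l+b$ and no others.*

*Proof.* Let $\alpha=\omega_{l+1}\omega_{l+2}\ldots$. Let $\alpha^{(s)}$ be the sequence of digits of $a_s$ after the $l$th, using the expansion that ends in zeros.

Cut the tosses $y_1y_2\ldots$ into words of the form $1^t0$ with $t\ge0$. Let $e_i$ be the position at which the $i$th word ends. At step $i=1,2,\ldots$, the algorithm $M_l$ does the following.

1. It tosses until word $i+1$ is complete.
2. It asserts $\omega_{l+r}=y_r$ for every positive $r\le e_{i+1}-2$ other than $e_i-1$ and $e_i$.
3. It searches for an $s$ such that $\alpha^{(s)}$ begins with $y_1\ldots y_{e_i}$. It goes on only if it finds one.

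Choose $s_0$ so that the first $l$ digits of $a_s$ are those of $\Omega$ for all $s\ge s_0$. Each $\alpha^{(s)}$ differs from $\alpha$, since $\Omega$ is irrational. So there is a $b_0$ such that no $\alpha^{(s)}$ with $s<s_0$ agrees with $\alpha$ in its first $b_0$ digits.

The sequence $\alpha$ contains infinitely many zeros. Hence for all large $b$ its first $b$ digits have the form $\tau\,0\,1^t$ with $|\tau|\ge b_0$ and $t\ge0$. Suppose that the first $b+2$ tosses are
$$\tau\,1\,0\,1^t\,0.$$
Let $i$ be the index with $e_i=|\tau|+2$. Then $e_{i+1}=b+2$.

The steps before step $i$ assert only digits of $\tau$. They search only for prefixes of $\tau$, and these searches end. Step $i$ covers every $r\le b$ except $|\tau|+1$ and $|\tau|+2$, and $y$ agrees with $\alpha$ at all these $r$.

The search in step $i$ never ends. For $s<s_0$, the sequence $\alpha^{(s)}$ does not begin with $\tau$. For $s\ge s_0$, it cannot begin with $\tau1$, since that would give $a_s>\Omega$. ∎

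Now consider the algorithm that chooses $i\ge1$ with probability $2^{-i}$, puts $l=4^i$, and runs $M_0$ and $M_l$ in parallel on independent coins. Let $\pi$ be its prefix in (2). Let $b_*$ be a threshold from which Lemma 4 holds for $M_0$.

Fix $i$ with $4^i\ge b_*$, and let $n$ be sufficiently large. For each integer $b$ with $b_*\le b\le l$, apply Lemma 4 to $M_0$ with parameter $b$, and to $M_l$ with parameter $n+4-b$. With probability at least $2^{-n-8}$ both runs behave as described. They then determine at least
$$(b-2)+(n+2-b)=n$$
different bits. These events are disjoint for different $b$, because $M_0$ tosses exactly $b+2$ coins. Therefore
$$\liminf_{n\to\infty}2^nP(n)\ge2^{-|\pi|-i-8}\,(4^i-b_*).$$

Letting $i\to\infty$ gives $2^nP(n)\to\infty$. So for each $d$ we have $P(k+d)\ge2^{-k}$ for all large $k$, and (1) gives $B(N_0,k)\ge k+d$. ∎

## Questions for Future Research

- Theorem 3 identifies the best upper semicomputable bound. It does not give $P(n)$ pointwise, and in fact (3) shows that $2^{n-H(n)}P(n)\to0$. Is there a formula for $-\log P(n)$, accurate to within a constant, in terms of familiar complexities?
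- How many digits must a system skip in order to gain $\log k$ bits over Levin's bound for consecutive digits?
- What value of $c$ in Theorem 1 can be obtained by programming its proof in the LISP of [1]?
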